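\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\AL}{\mathcal{A}}
\newcommand{\BL}{\mathcal{B}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\FL}{\mathcal{F}}
\newcommand{\ML}{\mathcal{M}}
\newcommand{\UL}{\mathcal{U}}
\newcommand{\XL}{\mathcal{X}}
\newcommand{\YL}{\mathcal{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\g}{\gamma}
\newcommand{\Eb}{E_{\mathrm{b}}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\intM}{\mathrm{intM}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}

\title{A short proof of the Palais--Smale condition\\ for knot energies}
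\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Palais--Smale theorems of
Freches, Schumacher, Steenebr\"ugge, and von der Mosel for arclength
parametrized knots. They concern the tangent-point energies $\TP^{(p,2)}$ and
sums of the bending energy with an O'Hara energy, a tangent-point energy, or an
integral Menger curvature. The proof rests on convexity and on the identity
$\langle a,a-b\rangle=\frac12|a-b|^2$ for unit vectors. It needs no explicit
first variation and no Fourier analysis. The same argument covers sums of the
bending energy with all scale-invariant members of the three families, and the
pure tangent-point energies $\TP^{(p,q)}$ for all $q>1$ and $p\in(q+2,2q+1)$.
\end{abstract}

\section{Introduction}

\subsection{The Palais--Smale condition}
Let $\EL$ be a $C^1$-function on a submanifold $\ML$ of a Banach space. We call
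$(x_k)_k\subset\ML$ a \emph{(PS)-sequence} if
\[
  \sup_k\EL(x_k)<\infty
  \quad\text{and}\quad
  \|\D\EL(x_k)\|_{(T_{x_k}\ML)^*}\to0,
\]
where tangent spaces carry the ambient norm. The \emph{(PS)-condition} requires
each such sequence to subconverge to a point of $\ML$. It is the compactness
hypothesis behind minimax methods and Morse theory.

For the bending energy $\Eb(\g):=\frac12\int_\g\kappa^2\dd s$ of closed curves
this condition goes back to Langer and Singer \cite{LS}. Freches, Schumacher,
Steenebr\"ugge, and von der Mosel \cite{FSSM} established it for non-local
energies of geometric knot theory, and they used it to obtain minimizers and
subconvergent gradient flows in every knot class. Our purpose is to prove their
three Palais--Smale theorems by more elementary means.

\subsection{The knot energies}
Let $\T:=\R/\mathbb{Z}$ and $n\ge2$. We only evaluate energies on injective
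curves $\g\in C^1(\T,\R^n)$ with $|\g'|=1$. On these, O'Hara's energies
\cite{OH} and the generalized tangent-point energies and integral Menger
curvatures \cite{GM,BRa,BRb} are
\begin{align*}
  E^{\alpha,p}(\g)&=\int_{\T^2}
   \Big(\frac1{|\g(u)-\g(v)|^\alpha}-\frac1{|u-v|_\T^\alpha}\Big)^p\dd u\dd v,\\
  \TP^{(p,q)}(\g)&=\int_{\T^2}
   \frac{|\g'(u)\wedge(\g(v)-\g(u))|^q}{|\g(v)-\g(u)|^p}\dd u\dd v,\\
  \intM^{(p,q)}(\g)&=\int_{\T^3}
   \frac{|(\g(\tilde u)-\g(u))\wedge(\g(v)-\g(u))|^q}
   {\big(|\g(\tilde u)-\g(u)|\,|\g(v)-\g(u)|\,|\g(v)-\g(\tilde u)|\big)^p}
   \dd u\dd\tilde u\dd v.
\end{align*}
Here $|u-v|_\T$ is the distance in $\T$, and
$|a\wedge b|^2=|a|^2|b|^2-\langle a,b\rangle^2$. To each energy $\FL$ we attach
the exponents
\begin{equation}\label{eq:exponents}
  (s,\rho):=\begin{cases}
   \big(\frac{\alpha p-1}{2p},\,2p\big)
     &\text{for }\FL=E^{\alpha,p},\ \alpha>0,\ p\ge1,\\[2pt]
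   \big(\frac{p-q-1}{q},\,q\big)&\text{for }\FL=\TP^{(p,q)},\ q>1,\\[2pt]
   \big(\frac{3p-2q-2}{q},\,q\big)&\text{for }\FL=\intM^{(p,q)},\ q>1.
  \end{cases}
\end{equation}
The scale-invariant energies are those with $s=1/\rho$. For $\bz\in\R^n$ we set
\[
  \AL^{1+s,\rho}_\bz:=\big\{\g\in W^{1+s,\rho}(\T,\R^n):
  \g\text{ injective},\ |\g'|=1,\ \g(0)=\bz\big\},
\]
and we write $\AL^2_\bz$ for the corresponding subset of $H^2(\T,\R^n)$.

\subsection{Main results}

\begin{theorem}[Bending energy plus knot energy]\label{thm:total}
Let $\FL$ be one of the energies in \eqref{eq:exponents}, with
\begin{equation}\label{eq:range}
  \tfrac1\rho\le s<\min\big\{1,\tfrac12+\tfrac1\rho\big\}.
\end{equation}
For all $\theta>0$ and $\bz\in\R^n$, the energy $\Eb+\theta\FL$ is of class
$C^1$ on $\AL^2_\bz$ and satisfies the {\rm(PS)}-condition there.
\end{theorem}

For the three families, \eqref{eq:range} reads
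\begin{gather*}
  2\le\alpha p<p+2,\qquad q+2\le p<\min\{2q+1,\tfrac32q+2\},\\
  \tfrac23q+1\le p<\min\{q+\tfrac23,\tfrac56q+1\},
\end{gather*}
respectively. So the case $s>1/\rho$ is \cite[Theorem~1.1]{FSSM}, and the case
of the M\"obius energy $E^{2,1}$ is \cite[Theorem~1.2]{FSSM}. The other
scale-invariant cases were conjectured in \cite[Section~1.3]{FSSM}.

\begin{theorem}[Tangent-point energies]\label{thm:TP}
Let $q>1$, $p\in(q+2,2q+1)$, and $s=(p-q-1)/q$. For all $\bz\in\R^n$, the energy
$\TP^{(p,q)}$ is of class $C^1$ on $\AL^{1+s,q}_\bz$ and satisfies the
{\rm(PS)}-condition there.
\end{theorem}

For $q=2$ this is \cite[Theorem~1.3]{FSSM}. An extension to $q\ne2$, under
suitable restrictions on $p$ and $q$, is announced there as work in progress.
The flow and regularity results of \cite{FSSM} are not revisited here.

The proof in \cite{FSSM} has two main tasks. The first is to split the
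differential of the energy into a coercive bilinear form and a remainder of
lower order. For $\TP^{(p,2)}$ this uses the decomposition of the first
variation and the Fourier multiplier found by Blatt and Reiter \cite{BRa}. The
second is to show that the differential is of lower order in directions
transversal to the constraint. This takes a term-by-term analysis of singular
integrals and product rules in Sobolev spaces of negative order; see
\cite[Section~4.3 and Appendix~B]{FSSM}.

We avoid both tasks. If $\g_k\rightharpoonup\g$, then the transversal part of
$\g_k-\g$ is quadratically small and tends to zero \emph{in norm}. This fact
does not involve the energy, and it disposes of the second task. In place of the
first, we write each energy as a power of $\|A(\g')\g'\|$, where the linear
operator $A(\g')$ depends differentiably on $\g'$ in the \emph{uniform} norm.
Convexity then shows that a (PS)-sequence loses no energy in the weak limit, and
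Fatou's lemma yields strong convergence. The differentiability, a priori bounds,
and self-avoidance that \cite{FSSM} quotes from earlier papers are also proved
below, to the extent that they are needed.

The ingredients have the following sources. Testing with the tangential part of
a difference, whose normal part is negligible, is a classical device of Palais
and Uhlenbeck for manifold-valued Sobolev maps; see \cite[\S19]{Pa}. Freezing
lower order coefficients and using monotonicity or convexity in the top order is
the method of Leray and Lions \cite{LL}. The right inverse \eqref{eq:R} comes
from \cite[Lemma~5.2]{KSSM} and is also used in \cite{FSSM}. Expressing the
integrands through averages of the tangent follows \cite{Bl12,BRa,BRb}, and
representations of $\TP^{(p,2)}$ as a squared norm serve in \cite{DRS,DF} to
prove smoothness and analyticity. The symmetrization in Section~\ref{sec:TP} and
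the scaling argument in Appendix~\ref{sec:avoid} are variants of arguments in
\cite{Bl13} and \cite[Propositions~2.5 and~2.7]{BRa}.

\subsection{Outline of the paper}
Section~\ref{sec:abstract} derives the energy inequality from two conditions,
one on the manifold and one on the energy. We verify the former in
Section~\ref{sec:manifold} and the latter in Section~\ref{sec:norms}. The two
theorems follow in Sections~\ref{sec:total} and~\ref{sec:TP}.
Appendix~\ref{sec:avoid} shows that an energy bound keeps $C^1$-limits embedded.

We write $L(\XL,\YL)$ for the bounded linear operators from $\XL$ to $\YL$. Given
$(s,\rho)$, we put
\[
  \dd\mu:=\frac{\dd u\dd w}{|w|^{1+s\rho}}
  \quad\text{on }\T\times[-\tfrac12,\tfrac12],
  \qquad \triangle f(u,w):=f(u+w)-f(u).
\]
The letter $W$ stands either for $H^1(\T)$ with $[f]:=\|f'\|_{L^2}$, or for
$W^{s,\rho}(\T)$, $1/\rho<s<1$, with $[f]:=\|\triangle f\|_{L^\rho(\mu)}$.
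Functions may be vector or matrix valued. We use the standard facts that $W$ is
reflexive, embeds compactly into $C^0$, and can be normed by
$\|f\|_W:=\|f\|_\infty+[f]$, and that $W^{s,\rho}$ embeds continuously into
$C^{0,s-1/\rho}$ \cite[Theorem~8.2]{DPV}. The definition of $[\,\cdot\,]$ gives
\begin{equation}\label{eq:product}
  \|fg\|_W\le\|f\|_\infty\|g\|_W+\|f\|_W\|g\|_\infty .
\end{equation}

\section{An energy inequality in an abstract setting}\label{sec:abstract}

Let $\XL$ be a Banach space that is compactly embedded in a Banach space $\BL$.
Let $\UL\subset\BL$ be open, and let $\ML\subset\XL\cap\UL$ be a
$C^1$-submanifold of $\XL$. We consider the following conditions on $\ML$ and on
an energy $\EL\colon\ML\to\R$.

\begin{itemize}
\item[(C)] \textsc{(Chords are almost tangent)}
Whenever $x_k\in\ML$ converge weakly in $\XL$ to $x\in\ML$, there are
$h_k\in T_{x_k}\ML$ with $\|h_k-(x_k-x)\|_\XL\to0$.

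\item[(N)] \textsc{(Power of a norm)}
There are a Lebesgue space $\YL=L^\rho(\nu)$, $1<\rho<\infty$, of functions with
values in a separable Hilbert space, and a map $A\in C^1(\UL,L(\XL,\YL))$, such
that
\[
  \EL(x)=\|A(x)x\|_\YL^\rho\quad\text{for all }x\in\ML.
\]
\end{itemize}
The point of (N) is that $\UL$ carries the weaker norm of $\BL$.

\begin{proposition}[No loss of energy]\label{prop:energy}
Assume {\rm(C)}, and let $\EL$ be a finite sum of energies satisfying {\rm(N)}.
Then $\EL\in C^1(\ML)$. If a {\rm(PS)}-sequence $(x_k)_k$ for $\EL$ converges
weakly in $\XL$ to $x\in\ML$, then
\[
  \limsup_{k\to\infty}\EL(x_k)\le\EL(x).
\]
\end{proposition}

\begin{proof}
First let $\EL$ be a single summand. Then $\EL=\Psi\circ\Phi$ on $\ML$, where
$\Phi(x):=A(x)x$ is of class $C^1$ on $\XL\cap\UL$, and
$\Psi:=\|\cdot\|_\YL^\rho$. As for scalar functions, $\Psi$ is convex and of
class $C^1$, and its differential
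$\D\Psi(y)z=\rho\int|y|^{\rho-2}\langle y,z\rangle\dd\nu$ has norm
$\rho\|y\|_\YL^{\rho-1}$. In particular, $\EL\in C^1(\ML)$.

Let $x_k\in\ML$ be any sequence with weak limit $x\in\ML$, and take $h_k$ from
(C). Then $x_k$ and $h_k$ are bounded in $\XL$, while $x_k\to x$ and $h_k\to0$
in $\BL$. So $A(x_k)\to A(x)$ and $\D A(x_k)h_k\to0$ in $L(\XL,\YL)$, and all
three terms on the right-hand side of
\begin{multline*}
  \D\Phi(x_k)h_k-\big(\Phi(x_k)-\Phi(x)\big)\\
  =\big(\D A(x_k)h_k\big)x_k+A(x_k)\big(h_k-(x_k-x)\big)+\big(A(x)-A(x_k)\big)x
\end{multline*}
tend to zero in $\YL$. Since $\Psi$ is convex and $\D\Psi(\Phi(x_k))$ is bounded,
\[
  \EL(x_k)-\EL(x)\le\D\Psi(\Phi(x_k))\big(\Phi(x_k)-\Phi(x)\big)
  =\D\EL(x_k)h_k+o(1).
\]
The vectors $h_k$ do not depend on the energy, so the inequality
$\EL(x_k)-\EL(x)\le\D\EL(x_k)h_k+o(1)$ also holds for finite sums. Along a
(PS)-sequence its right-hand side tends to zero, because the $h_k$ are bounded
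tangent vectors.
\end{proof}

\section{The submanifold of arclength parametrized knots}\label{sec:manifold}

We describe a curve $\g$ by its tangent $\tau=\g'$. Let
\[
  \textstyle
  \BL:=\big\{\tau\in C^0(\T,\R^n):\int_\T\tau=0\big\},\qquad \XL:=\BL\cap W,
\]
with the norms $\|\cdot\|_\infty$ and $\|\cdot\|_W$. The averages
\[
  m_\tau(u,w):=\int_0^1\tau(u+tw)\dd t
\]
satisfy $\g(u+w)-\g(u)=w\,m_\tau(u,w)$ and $m_\tau(u,0)=\tau(u)$. Hence $\g$ is
regular and injective if and only if $\tau$ belongs to
\[
  \UL:=\big\{\tau\in\BL:
  m_\tau\text{ has no zero on }\T\times[-\tfrac23,\tfrac23]\big\},
\]
which is open in $\BL$ by compactness. (The value $\frac23$ is chosen with
integral Menger curvature in mind.) On closed curves with $\g(0)=\bz$ and
$\g'\in W$, the map $\g\mapsto\g'$ is an affine isomorphism onto $\XL$. It
carries $\AL^2_\bz$ or $\AL^{1+s,\rho}_\bz$, according to the choice of $W$, onto
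\[
  \ML:=\{\tau\in\XL\cap\UL:|\tau|=1\}.
\]
Such an isomorphism preserves the (PS)-condition, so from now on we regard all
energies as functions on $\ML$.

\begin{lemma}[Chords of the arclength manifold]\label{lem:chords}
The set $\ML$ is a smooth submanifold of $\XL$ with
$T_\tau\ML=\{h\in\XL:\langle\tau,h\rangle=0\text{ on }\T\}$, and it satisfies
{\rm(C)}.
\end{lemma}

\begin{proof}
For $\tau\in\ML$ set $P_\tau:=\mathrm{Id}-\tau\otimes\tau$ and
$\Theta_\tau:=\int_\T P_\tau$. A continuous unit vector field of mean zero cannot
be everywhere parallel to a fixed vector. Thus
$\langle\Theta_\tau a,a\rangle=\int_\T|\tau\wedge a|^2>0$ for $a\ne0$, and the
matrix $\Theta_\tau$ is invertible. For scalar $f\in W$ define
\begin{equation}\label{eq:R}
  R_\tau f:=f\tau-P_\tau\,\Theta_\tau^{-1}\int_\T f\tau .
\end{equation}
Then $\int_\T R_\tau f=0$ and $\langle\tau,R_\tau f\rangle=f$. By
\eqref{eq:product}, the norm of $R_\tau\colon W\to\XL$ is bounded in terms of
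$\|\tau\|_W$ and $|\Theta_\tau^{-1}|$. So the differential
$h\mapsto\langle\tau,h\rangle$ of the smooth map $\XL\to W$,
$\tau\mapsto\frac12|\tau|^2$, has a bounded right inverse at each point of $\ML$.
The implicit function theorem gives the first claim.

Now let $\tau_k\in\ML$ converge weakly to $\tau\in\ML$. The chords
$d_k:=\tau_k-\tau$ are bounded in $W$ and tend to zero uniformly. Since $\tau_k$
and $\tau$ have unit length,
\[
  f_k:=\langle\tau_k,d_k\rangle=\tfrac12|d_k|^2,
  \qquad\text{so}\qquad
  \|f_k\|_W\le\|d_k\|_\infty\|d_k\|_W\to0
\]
by \eqref{eq:product}. The operators $R_{\tau_k}$ are uniformly bounded because
$\Theta_{\tau_k}\to\Theta_\tau$. Hence $h_k:=d_k-R_{\tau_k}f_k$ lies in
$T_{\tau_k}\ML$ and satisfies $\|h_k-d_k\|_W\to0$.
\end{proof}

\section{The Palais--Smale condition for total energies and tangent-point
energies}

\subsection{Knot energies as powers of norms}\label{sec:norms}

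\begin{lemma}[Condition (N) for knot energies]\label{lem:norms}
Condition {\rm(N)} holds
\begin{itemize}
\item[\rm(i)] for $\TP^{(p,q)}$ as in Theorem~\ref{thm:TP}, with $W=W^{s,q}$;
\item[\rm(ii)] for every $\FL$ as in Theorem~\ref{thm:total}, with $W=H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $A(\tau)h:=K(\tau)\,\Lambda h$, where $\Lambda$ is a fixed linear
operator and the coefficient $K(\tau)$ acts pointwise. They are read off from the
following identities for $\tau\in\ML$.

\emph{Tangent-point energies.} Substituting $v=u+w$ and using $p-q=1+sq$, we get
\begin{equation}\label{eq:TPm}
  \TP^{(p,q)}(\tau)=\int\frac{|\tau(u)\wedge m_\tau|^q}{|m_\tau|^p}\dd\mu .
\end{equation}
As $\tau(u)\wedge\tau(u)=0$, we may choose $\nu:=\mu$ and
\[
  \Lambda h:=m_h(u,w)-h(u),\qquad
  K(\tau):=|m_\tau|^{-p/q}\,\tau(u)\wedge(\,\cdot\,).
\]

\emph{O'Hara's energies.} The function $g(r):=(r^{-\alpha/2}-1)/(1-r)$, with
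$g(1):=\alpha/2$, is smooth and positive on $(0,\infty)$. Since
$1-|m_\tau|^2=\int_0^1|\tau(u+tw)-m_\tau|^2\dd t$ and $\alpha p=1+s\rho$,
\[
  E^{\alpha,p}(\tau)=\int\big(|m_\tau|^{-\alpha}-1\big)^p\dd\mu
  =\int\Big(g(|m_\tau|^2)\int_0^1|\tau(u+tw)-m_\tau|^2\dd t\Big)^p\dd\mu .
\]
We choose $\nu:=\mu$ and
\[
  \Lambda h:=\big(t\mapsto h(u+tw)-m_h(u,w)\big)\in L^2((0,1),\R^n),\qquad
  K(\tau):=g(|m_\tau|^2)^{1/2}.
\]

\emph{Integral Menger curvatures.} Three points cut $\T$ into three arcs. After
removing the longest arc we can list them in order as $u$, $u+tw$, $u+w$, where
$t\in[0,1]$ and $0\le\max\{t,1-t\}\,w\le1-w$; in particular $w\le\frac23$. On
this compact set of parameters $(u,w,t)$ put
\[
  m^1_\tau:=m_\tau(u,tw),\qquad m^2_\tau:=m_\tau(u+tw,(1-t)w),\qquad
  m^3_\tau:=m_\tau(u,w).
\]
The inscribed triangle has the sides $tw\,m_\tau^1$, $(1-t)w\,m_\tau^2$, and
$w\,m_\tau^3$. The integrand is symmetric in the three points, the Jacobian is
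$w$, and $3p-2q-1=1+sq$. Therefore
\[
  \intM^{(p,q)}(\tau)
  =\int\frac{|m_\tau^1\wedge m_\tau^2|^q}{(|m_\tau^1||m_\tau^2||m_\tau^3|)^p}\dd\nu,
  \qquad
  \dd\nu:=\frac{6\dd t}{(t(1-t))^{p-q}}\,\frac{\dd u\dd w}{w^{1+sq}} .
\]
The weight in $t$ is integrable, because $s<1$ means $p-q<\frac23$. We choose
\[
  \Lambda h:=m^2_h-m^1_h,\qquad
  K(\tau):=(|m_\tau^1||m_\tau^2||m_\tau^3|)^{-p/q}\,m^1_\tau\wedge(\,\cdot\,).
\]

In each case $K(\tau)$ is a smooth function of finitely many averages of $\tau$.
These depend linearly and continuously on $\tau\in\BL$, and for $\tau\in\UL$ they
range in a compact subset of $\R^n\setminus\{0\}$. By Taylor's formula,
$K\colon\UL\to L^\infty(\nu)$ is of class $C^1$. It remains to see that
$\Lambda\colon\XL\to L^\rho(\nu)$ is bounded.

In case (i) we have $\Lambda h=\int_0^1\triangle h(u,tw)\dd t$. Minkowski's
inequality and the substitution $w\mapsto tw$ give
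$\|\Lambda h\|_{L^q(\mu)}\le\int_0^1t^s[h]\dd t\le[h]$.

In case (ii) all three operators satisfy
$|\Lambda h|\le\omega(u,w):=\big|\int_u^{u+w}|h'|\big|$. The Cauchy--Schwarz
inequality gives $\int_\T\omega^2\dd u\le|w|^2[h]^2$ and
$\omega\le|w|^{1/2}[h]$. Using the first bound and H\"older's inequality if
$\rho\le2$, and both bounds if $\rho>2$, we obtain
\[
  \int_\T\omega(u,w)^\rho\dd u\le|w|^{\sigma\rho}[h]^\rho,
  \qquad\sigma:=\min\big\{1,\tfrac12+\tfrac1\rho\big\}.
\]
This is integrable against $|w|^{-1-s\rho}\dd w$ on $[-1,1]$, since $s<\sigma$ by
\eqref{eq:range}.
\end{proof}

\subsection{Bending energy with a knot energy}\label{sec:total}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Let $W=H^1$. The bending energy $\Eb(\tau)=\frac12\|\tau'\|_{L^2}^2$ satisfies
(N) with $A(\tau)h:=h'/\sqrt2$. So does $\theta\FL$, by Lemma~\ref{lem:norms}
with $A$ multiplied by $\theta^{1/\rho}$. In view of Lemma~\ref{lem:chords},
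Proposition~\ref{prop:energy} applies to $\Eb+\theta\FL$.

Both summands are non-negative, hence bounded along a (PS)-sequence $(\tau_k)_k$.
So a subsequence converges weakly in $H^1$ and uniformly to some $\tau\in\XL$
with $|\tau|=1$. By Lemma~\ref{lem:avoid} the limit curve is injective, that is,
$\tau\in\ML$. Proposition~\ref{prop:energy} and Fatou's lemma give
\[
  \limsup_{k\to\infty}\,(\Eb+\theta\FL)(\tau_k)\le(\Eb+\theta\FL)(\tau)
  \quad\text{and}\quad
  \FL(\tau)\le\liminf_{k\to\infty}\FL(\tau_k).
\]
Thus $\limsup_k\|\tau_k'\|_{L^2}\le\|\tau'\|_{L^2}$, and the weak convergence
$\tau_k'\rightharpoonup\tau'$ in $L^2$ is strong.
\end{proof}

\subsection{Tangent-point energy}\label{sec:TP}

\begin{proof}[Proof of Theorem~\ref{thm:TP}]
Let $W=W^{s,q}$ and $\TP:=\TP^{(p,q)}$. By Lemmata~\ref{lem:chords}
and~\ref{lem:norms}, Proposition~\ref{prop:energy} applies to $\TP$. Let
$(\tau_k)_k$ be a (PS)-sequence. We first bound $|\triangle\tau_k|^q$ pointwise
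in terms of the symmetrized energy density
\[
  e_\tau(u,w):=
  \frac{|\tau(u)\wedge m_\tau|^q+|\tau(u+w)\wedge m_\tau|^q}{|m_\tau|^p},
  \qquad\tau\in\ML .
\]
The map $(u,w)\mapsto(u+w,-w)$ preserves $\mu$ and $m_\tau$, so
$\int e_\tau\dd\mu=2\,\TP(\tau)$ by \eqref{eq:TPm}.

For unit vectors, $\sqrt2\,|a\wedge b|$ is the Euclidean distance between
$a\otimes a$ and $b\otimes b$. Hence $|a\wedge b|\le|a\wedge c|+|b\wedge c|$ for
every unit vector $c$. Taking $c=m_\tau/|m_\tau|$ and using $|m_\tau|\le1$ and
$p>q$, we find
\[
  |\tau(u)\wedge\tau(u+w)|^q\le2^qe_\tau(u,w).
\]
Consequently the maps $\tau_k\otimes\tau_k$ are bounded in $W$, and thus
equicontinuous. So there is $\delta>0$ such that
$|\tau_k(u)\wedge\tau_k(u+w)|<1$ for all $k$, $u$, and $|w|\le\delta$. In this
range $\langle\tau_k(u),\tau_k(u+w)\rangle$ has no zero, so it is positive by
continuity in $w$. Unit vectors with $\langle a,b\rangle\ge0$ satisfy
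$|a-b|^2\le2-2\langle a,b\rangle^2=2|a\wedge b|^2$. Together with the trivial
bound $|\triangle\tau_k|\le2$ this yields
\begin{equation}\label{eq:majorant}
  |\triangle\tau_k|^q\le G_k:=4^q\big(e_{\tau_k}+\mathbf 1_{\{|w|>\delta\}}\big),
  \qquad
  \int G_k\dd\mu=4^q\big(2\,\TP(\tau_k)+C_\delta\big),
\end{equation}
where $C_\delta:=\mu(\{|w|>\delta\})<\infty$.

In particular $(\tau_k)_k$ is bounded in $\XL$. A subsequence converges weakly
and uniformly to some $\tau$, and $\tau\in\ML$ by Lemma~\ref{lem:avoid}. Then
$G_k$ converges pointwise to $G:=4^q(e_\tau+\mathbf 1_{\{|w|>\delta\}})$, and
$|\triangle\tau|^q\le G$. By Proposition~\ref{prop:energy} and
\eqref{eq:majorant},
\[
  \limsup_{k\to\infty}\int G_k\dd\mu\le\int G\dd\mu<\infty .
\]
Fatou's lemma for the non-negative functions
$2^q(G_k+G)-|\triangle(\tau_k-\tau)|^q$ now gives
\[
  2^{q+1}\int G\dd\mu\le2^{q+1}\int G\dd\mu-\limsup_{k\to\infty}\,[\tau_k-\tau]^q .
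\]
Hence $\tau_k\to\tau$ in $\XL$.
\end{proof}

\appendix
\section{Self-avoidance}\label{sec:avoid}

For the energies treated in \cite{FSSM}, the next lemma also follows from the
known bilipschitz estimates quoted there, such as
\cite[Proposition~2.7]{BRa} and \cite[Proposition~2.1]{BRb}. We give one proof
for all three families, including their scale-invariant members.

\begin{lemma}[Limits are embedded]\label{lem:avoid}
Let $\FL$ be one of the energies in \eqref{eq:exponents}, with $s\ge1/\rho$.
Suppose that injective curves $\g_k\in C^1(\T,\R^n)$ with $|\g_k'|=1$ converge
in $C^1$ to $\g$, and that $\sup_k\FL(\g_k)<\infty$. Then $\g$ is injective.
\end{lemma}

\begin{proof}
The tangents $\g_k'$ are equicontinuous, so there is $\delta\in(0,\frac12)$ with
$|\g_k(u)-\g_k(v)|\ge\frac12|u-v|_\T$ for all $k$ and $|u-v|_\T\le\delta$. The
same then holds for $\g$. Let $(u_k,v_k)$ minimize $|\g_k(u)-\g_k(v)|$ subject to
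$|u-v|_\T\ge\delta$, and let $r_k>0$ be the minimum.

Suppose that $\g$ is not injective. Then $r_k\to0$, so $|u_k-v_k|_\T>\delta$ for
large $k$, and the minimizing chord is orthogonal to the curve at both ends.
Along a subsequence,
\[
  \g_k'(u_k)\to a,\qquad\g_k'(v_k)\to b,\qquad
  \frac{\g_k(v_k)-\g_k(u_k)}{r_k}\to c
\]
with unit vectors $a,b\perp c$. By equicontinuity, the two magnified strands
converge to disjoint lines: for all $x,y\in\R$ we have $\g_k'(u_k+r_kx)\to a$ and
\[
  \frac{\g_k(u_k+r_kx)-\g_k(u_k)}{r_k}\to xa,\qquad
  \frac{\g_k(v_k+r_ky)-\g_k(u_k)}{r_k}\to c+yb .
\]
Write
\begin{align*}
  \ell(x,y)&:=|c+yb-xa|=(1+|yb-xa|^2)^{1/2},\\
  \eta(y)&:=|a\wedge(c+yb)|=(1+y^2|a\wedge b|^2)^{1/2}.
\end{align*}
In the integral defining $\FL(\g_k)$ substitute $u=u_k+r_kx$, $v=v_k+r_ky$, and,
for integral Menger curvature, $\tilde u=u_k+r_k\tilde x$, with all new
variables in $(-\frac1{2r_k},\frac1{2r_k})$. If $N\in\{2,3\}$ is the number of
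variables, Fatou's lemma gives
\[
  I:=\int_{\R^N}f\le\liminf_{k\to\infty}r_k^{s\rho-1}\FL(\g_k),
\]
where $f$ is, for the three families respectively,
\[
  \frac1{\ell(x,y)^{\alpha p}},\qquad
  \frac{\eta(y)^q}{\ell(x,y)^p},\qquad
  \frac{\eta(y)^q\,|x-\tilde x|^{q-p}}{\ell(x,y)^p\,\ell(\tilde x,y)^p}.
\]
(O'Hara's regularizing term disappears in the limit, since
$r_k/|u-v|_\T\to0$ for fixed $x,y$.)

If $s\rho>1$, then $I=0$, which is impossible because $f>0$.

If $s\rho=1$, then $I<\infty$. For $b=\pm a$ the positive function $f$ is
invariant under the translations
$(x,\tilde x,y)\mapsto(x+t,\tilde x+t,y\pm t)$, $t\in\R$, which forces
$I=\infty$. For $a\wedge b\ne0$ consider the region $y>1$, $0<x<y$,
$2y<\tilde x<3y$. (In both cases $\tilde x$ is omitted if $N=2$.) On this region
$\eta$, $\ell$, and $|x-\tilde x|$ are comparable to $y$, so $f$ is comparable to
$y^{-N}$. The cross-section at height $y$ has measure $y^{N-1}$, and
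$\int_1^\infty y^{-1}\dd y$ diverges. Again $I=\infty$, a contradiction.
\end{proof}

\end{document}
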